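\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\MH}{\mathrm{MH}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Flag}{\mathrm{Flag}}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\wH}{\widetilde H}
\newcommand{\tA}{\widetilde A}
\newcommand{\tB}{\widetilde B}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{Magnitude homology of buildings and Edelman--Walker graphs}
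\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N35; Secondary 05C12, 05E45, 51E24, 52C40}

\begin{abstract}
We determine the magnitude homology of the chamber graph of an arbitrary building.
It is a direct sum of tensor products of Steinberg modules, indexed by flags of spherical residues.
This follows from a characterization of the graphs whose magnitude homology decomposes along flags of faces.
The characterization is a single condition on open intervals, modelled on the Edelman--Walker theorem.
For finite graphs, we show that this condition alone forces a rank function on faces, a Solomon--Tits theorem, torsion-freeness, and a homological reciprocity law.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The magnitude of a graph is a power series that measures its effective number of vertices \cite{Lei19}.
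Hepworth and Willerton \cite{HW17} lifted it to a bigraded homology theory $\MH_{k,\ell}$.
These groups are hard to compute, and they can contain arbitrary torsion \cite{KY21,SS21}.
Several criteria ensure that they vanish for $k\neq\ell$, in which case the magnitude determines them \cite{G18,BK21,MNST26}.
Away from this diagonal case, complete answers are known for only a few families, such as cycles \cite{G18} and geodetic graphs \cite{AW24}.

Koizumi \cite{Koi26a} recently added tope graphs of real hyperplane arrangements to this list, settling conjectures of Koizumi--Liu \cite{KL26}.
Their magnitude homology is free on the set of flags of faces.
The result covers the Coxeter groups of finite and affine type, and it was extended to oriented matroids in \cite{Koi26b}; the mod $2$ cup product was found by Liu \cite{Liu26}.
These works rely on an embedding of the graph into a hypercube.
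They leave open which property of a graph is responsible for a face flag formula, and what the formula becomes when a wall can be crossed in more than one way.
We answer both questions.

Let $\Delta$ be the chamber graph of a building of any type $(W,S)$ and any thickness.
For a chamber $b$ and a spherical subset $T\subseteq S$, let $R_T(b)$ be the $T$-residue of $b$, let $\St(R_T(b))$ be its Steinberg module, and let $w_0^T$ be the longest element of $W_T$.
We prove that the part of magnitude homology given by chains ending at $b$ is
\[
\MH_{k,\ell}(\Delta)_{\bullet\to b}\cong
\bigoplus_{T_1\supseteq\cdots\supseteq T_m}
\St(R_{T_1}(b))\otimes\cdots\otimes\St(R_{T_m}(b)).
\]
The sum runs over the weakly decreasing sequences of nonempty spherical subsets with $\sum_i\#T_i=k$ and $\sum_i\ell(w_0^{T_i})=\ell$, and the isomorphism respects automorphisms (Theorem~\ref{thm:building}).
This covers all Coxeter groups, the flag varieties of finite groups of Lie type, and all Euclidean, hyperbolic and Kac--Moody buildings.

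The formula is a special case of a theorem about arbitrary graphs, which refers neither to hyperplanes nor to groups.
Call two vertices $x,y$ an \emph{essential pair} if the open interval between them has nonzero reduced homology, and call the smallest gated subgraph containing such a pair a \emph{face}.
We say that a graph is an \emph{Edelman--Walker graph} if, for every essential pair $x,y$, no geodesic from $x$ to $y$ can be prolonged inside the face that they span.
For tope graphs, this property follows from the theorem of Edelman and Walker \cite{EW85}.
For every graph, cutting chains into geodesic pieces defines a map
\[
\Theta\colon \MC_{\ast,\ell}\longrightarrow
\bigoplus_{(a_0,\ldots,a_m)} I(a_0,a_1)\otimes\cdots\otimes I(a_{m-1},a_m).
\]
Here $I(x,y)$ is the shifted chain complex of the open interval, and consecutive entries are essential pairs spanning a decreasing sequence of faces.
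The decomposition theorem states that \emph{$\Theta$ is a quasi-isomorphism for all $\ell$ if and only if the graph is an Edelman--Walker graph} (Theorem~\ref{thm:decomposition}).

The condition does not say what the homology of an interval is, only where it can be nonzero.
Nevertheless it is very rigid.
The purity theorem states that every finite face $F$ of an Edelman--Walker graph has a rank $r$, and that every essential pair spanning $F$ is at distance $\diam F$ and has free interval homology concentrated in degree $r-2$ (Theorem~\ref{thm:purity}).
We also prove a Solomon--Tits theorem, which assembles these groups into a Steinberg module $\St(F)$.
Therefore every finite Edelman--Walker graph $G$ satisfies
\[
\MH_{k,\ell}(G)_{\bullet\to b}\cong
\bigoplus_{\substack{F_1\supseteq\cdots\supseteq F_m\ni b\\ \sum\rank F_i=k,\ \sum\diam F_i=\ell}}
\St(F_1)\otimes\cdots\otimes\St(F_m).
\]
In particular, its magnitude homology is torsion-free.
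If $G$ is itself a face, we obtain a homological reciprocity law twisted by $\St(G)$.
Faces of Edelman--Walker graphs are thus a common generalization of oriented matroids and spherical buildings.

Several ideas come from earlier work.
The map $\Theta$ generalizes the quotient by non-special chains in \cite{Koi26a}, and it is related to the frames of Kaneta--Yoshinaga \cite{KY21}.
Inserting a gate into a chain is a device from the Mayer--Vietoris theorems of \cite{HW17,BK21}.
Gated faces are used for tope graphs in \cite{KM20,KL26}.
The proof of purity imitates the line shelling of a polytope.
Flags of spherical subsets also index the resolution of De Concini--Salvetti \cite{DS00}, and Benson \cite{Ben24} computed the cohomology of the nilCoxeter algebra of $S_n$, which corresponds to the thin building of type $A$, and described the answer for other types.
Our theorems do not cover every known computation: for example, the $5$-cycle is not an Edelman--Walker graph.

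Section~2 collects facts on magnitude homology and gated subsets.
Section~3 proves the decomposition theorem.
Section~4 introduces Steinberg modules and derives the face flag formula, and Section~5 proves the purity theorem.
Section~6 treats buildings, independently of Section~5.
Section~7 contains examples.

\subsection*{Use of AI}
This paper, including its proofs, was generated by an AI model.
No step relies on machine computation.

\subsection*{Conventions and notation}
Graphs are simple and connected, and are identified with their vertex sets equipped with the path metric.
The homology of a poset is the integral homology of its order complex, with $\wH_{-1}(\varnothing)=\ZZ$.
A poset is \emph{acyclic} if all its reduced homology groups vanish.
For a graded group $M$, we put $M[1]_k=M_{k-1}$.

\section{Preliminaries}

Throughout, $X$ is a metric space whose distances lie in $\NN=\{0,1,2,\ldots\}$.
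It need not be finite.

\subsection{Magnitude homology}
Put $[x,y]=\{u\in X\mid d(x,u)+d(u,y)=d(x,y)\}$, and order this set by declaring $u\leq v$ when $u\in[x,v]$.
For $x\neq y$, the \emph{open interval} $(x,y)_X$ is the poset $[x,y]\setminus\{x,y\}$.
Exchanging $x$ and $y$ reverses the order.
A subset is \emph{convex} if it contains $[x,y]$ whenever it contains $x$ and $y$.

A \emph{proper $k$-chain} is a tuple $\vec x=(x_0,\ldots,x_k)$ with $x_{i-1}\neq x_i$ for all $i$.
Its length is $\ell(\vec x)=\sum_i d(x_{i-1},x_i)$, and it is \emph{geodesic} if $\ell(\vec x)=d(x_0,x_k)$.
The group $\MC_{k,\ell}(X)$ is free on the proper $k$-chains of length $\ell$.
The differential is $\partial=\sum_{i=1}^{k-1}(-1)^i\partial_i$, where $\partial_i$ deletes $x_i$ if $x_i\in[x_{i-1},x_{i+1}]$ and is zero otherwise.
The homology of this complex is $\MH_{k,\ell}(X)$.
Subscripts $a\to b$, $a\to\bullet$ and $\bullet\to b$ denote the direct summands with the indicated endpoints.

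For $x\neq y$, put $I(x,y)=\MC_{\ast,d(x,y)}(X)_{x\to y}$.
Forgetting the endpoints of a geodesic chain gives
\begin{equation}\label{eq:interval}
H_k(I(x,y))\cong\wH_{k-2}((x,y)_X);
\end{equation}
see \cite{KY21} or \cite[Proposition 2.3]{Koi26a}.

We use the following homological form of Quillen's fiber lemma.

\begin{lemma}[{\cite[Lemma 4.1]{Koi26a}}]\label{lem:quillen}
Let $P$ be a subposet of $Q$ such that $\{p\in P\mid p\leq q\}$ is acyclic for every $q\in Q$.
Then the inclusion induces an isomorphism $\wH_\ast(P)\cong\wH_\ast(Q)$.
\end{lemma}

\subsection{Gated subsets}
A nonempty subset $F\subseteq X$ is \emph{gated} if every $w\in X$ has a \emph{gate} $g_F(w)\in F$, that is, a point lying in $[w,u]$ for all $u\in F$.
The gate is the unique point of $F$ nearest to $w$.
The definition immediately gives
\begin{equation}\label{eq:gate}
v\in[u,w]\iff v\in[u,g_F(w)]\qquad(u,v\in F,\ w\in X).
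\end{equation}

\begin{lemma}[Dress--Scharlau \cite{DS87}]\label{lem:DS}
Let $A$ and $B$ be gated subsets.
\begin{enumerate}
\item $B$ is convex, and a subset of $B$ is gated in $B$ if and only if it is gated in $X$.
If $A\subseteq B$, then $g_A=g_A\circ g_B$.
If $A\cap B\neq\varnothing$, then $g_A(B)=A\cap B$.
\item The sets $A'=g_A(B)$ and $B'=g_B(A)$ are gated, and $A'$ consists of the points of $A$ at distance $d(A,B)$ from $B$.
The maps $g_B\colon A'\to B'$ and $g_A\colon B'\to A'$ are mutually inverse isometries, and $g_{A'}(a)=g_A(g_B(a))$ for $a\in A$.
\end{enumerate}
\end{lemma}

Every nonempty intersection of gated subsets is gated.
Indeed, finite intersections are gated by Lemma~\ref{lem:DS}.
Given $w$, choose a finite subintersection $C$ for which $d(w,C)$ is maximal; this is possible because these distances are bounded integers.
Then $g_C(w)$ belongs to every member of the family and is the required gate.
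We write $\hull{x,y}$ for the smallest gated subset containing $x$ and $y$.
A gated set $C$ \emph{covers} a gated set $B$ if $B\subsetneq C$ and no gated set lies strictly between them.

Gated subsets $A$ and $B$ are \emph{parallel}, written $A\parallel B$, if $g_A(B)=A$ and $g_B(A)=B$.
Parallel sets are isometric, and they are equal or disjoint.
Any two singletons are parallel.
The relation is not transitive in general.

\begin{lemma}\label{lem:parallel}
Let $A$ and $B$ be gated subsets.
\begin{enumerate}
\item $A\parallel B$ if and only if $g_B$ maps $A$ bijectively onto $B$.
\item If $A\parallel B$ and $C\supseteq B$ is gated, then $g_C(A)$ is parallel to both $A$ and $B$.
\item If $A\parallel B$ and $B_0,B_1$ are parallel gated subsets of $B$, then $g_A(B_0)\parallel B_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:DS}, we have $g_Bg_Ag_B=g_B$.
If $g_B$ is injective on $A$, it follows that $a=g_A(g_B(a))$ for all $a\in A$.
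This proves (1).
In (2), the bijection $g_B\colon A\to B$ factors as $A\to g_C(A)\to B$.
Both factors are bijective gate maps, so (1) applies.
Part (3) follows from (1) and $g_{B_1}=g_{B_1}\circ g_B$.
\end{proof}

\subsection{Edelman--Walker spaces}
Let $F\subseteq X$, $x\in X$ and $y\in F$.
We say that $y$ is \emph{extremal from $x$ in $F$} if there is no $w\in F\setminus\{y\}$ with $y\in[x,w]$.

\begin{definition}
A pair $(x,y)$ of distinct points is \emph{essential} if $(x,y)_X$ is not acyclic.
The space $X$ is an \emph{Edelman--Walker space} if, for every essential pair $(x,y)$, the point $y$ is extremal from $x$ in $\hull{x,y}$.
A \emph{face} is a singleton or a set of the form $\hull{x,y}$ with $(x,y)$ essential.
We say that $x$ and $y$ are \emph{opposite in $F$} if $(x,y)$ is essential and $\hull{x,y}=F$.
\end{definition}

Opposition is symmetric.
To verify the Edelman--Walker condition, it suffices to find, for each essential pair $(x,y)$, some gated set containing $x$ and $y$ in which $y$ is extremal from $x$.
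If $Y$ is convex and $F$ is gated with $F\cap Y\neq\varnothing$, then $F\cap Y$ is gated in $Y$.
Hence convex subsets of Edelman--Walker spaces are Edelman--Walker spaces.
Inside a gated subset, intervals and the sets $\hull{x,y}$ are the same as in $X$.

If $x$ and $y$ are opposite in a face $F$ of an Edelman--Walker space, then \eqref{eq:gate} gives
\begin{equation}\label{eq:cone}
y\in[x,w]\iff g_F(w)=y\qquad(w\in X).
\end{equation}

\section{Localization and decomposition}

\subsection{Nested chains}
A proper chain $\vec a=(a_0,\ldots,a_m)$ with $m\geq0$ is \emph{nested} if every pair $(a_{i-1},a_i)$ is essential and
\[
\hull{a_0,a_1}\supseteq\hull{a_1,a_2}\supseteq\cdots\supseteq\hull{a_{m-1},a_m}.
\]
Put $I(\vec a)=I(a_0,a_1)\otimes\cdots\otimes I(a_{m-1},a_m)$, which is $\ZZ$ in degree zero when $m=0$.

A proper $k$-chain $\vec x$ \emph{refines} $\vec a$ if $\ell(\vec x)=\ell(\vec a)$ and $x_{j_i}=a_i$ for some indices $0=j_0<\cdots<j_m=k$.
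The pieces $(x_{j_{i-1}},\ldots,x_{j_i})$ are then geodesic.
The indices are unique, because they are determined by the lengths of the initial segments.
The chains of length $\ell(\vec a)$ that do not refine $\vec a$ span a subcomplex.
Deleting one of the entries $x_{j_i}$ from a refinement lands in this subcomplex, so cutting into pieces identifies the quotient with $I(\vec a)$.
Together these quotient maps give an endpoint-preserving chain map
\[
\Theta\colon\MC_{\ast,\ell}(X)\longrightarrow
\bigoplus_{\substack{\vec a\text{ nested}\\ \ell(\vec a)=\ell}}I(\vec a).
\]

\begin{theorem}[Decomposition]\label{thm:decomposition}
The map $\Theta$ is a quasi-isomorphism for every $\ell$ if and only if $X$ is an Edelman--Walker space.
\end{theorem}

\subsection{Localization}
Let $F$ be gated and $z\in F$.
By convexity, the chains that are not contained in $F$ span a subcomplex of $\MC_{\ast,\ell}(X)$.
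Sending them to zero defines a chain map $\pi_F\colon\MC_{\ast,\ell}(X)\to\MC_{\ast,\ell}(F)$.

Let $K_\ell(F,z)\subseteq\MC_{\ast,\ell}(X)_{z\to\bullet}$ be spanned by the chains $(z,y_1,\ldots,y_k)$ such that $k=0$ or $g_F(y_1)\neq z$.
It contains all chains in $F$ of length $\ell$ that start at $z$.
It is a subcomplex, since $y_1\in[z,y_2]$ and $g_F(y_2)=z$ imply $g_F(y_1)=z$.

\begin{lemma}[Localization]\label{lem:localization}
The map $\pi_F\colon K_\ell(F,z)\to\MC_{\ast,\ell}(F)_{z\to\bullet}$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The map is surjective, so we show that its kernel is acyclic.
For a generator $\vec y=(z=y_0,\ldots,y_k)$ of the kernel, let $y_i$ be the first entry outside $F$, and put $p=g_F(y_i)$.
Filter the kernel by the number of entries of the suffix $(y_i,\ldots,y_k)$.
The maps $\partial_t$ with $t<i$ preserve the suffix.
Those with $t\geq i$ shorten it; for $t=i$ this uses the convexity of $F$.
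Thus the associated graded complex has differential $\partial'=\sum_{t=1}^{i-1}(-1)^t\partial_t$.
Define
\[
\sigma(\vec y)=
\begin{cases}
(-1)^i(y_0,\ldots,y_{i-1},p,y_i,\ldots,y_k),&\text{if }y_{i-1}\neq p;\\
0,&\text{if }y_{i-1}=p.
\end{cases}
\]
This preserves the length and the suffix.
We claim that $\partial'\sigma+\sigma\partial'$ is the identity.

Suppose that $y_{i-1}\neq p$.
The term of $\partial'\sigma(\vec y)$ that deletes $p$ is $\vec y$.
The other terms cancel those of $\sigma\partial'(\vec y)$.
For $t<i-1$ this is clear.
For $t=i-1$, the conditions $y_{i-1}\in[y_{i-2},y_i]$ and $y_{i-1}\in[y_{i-2},p]$ are equivalent by \eqref{eq:gate}, and they force $y_{i-2}\neq p$.

Suppose that $y_{i-1}=p$.
Then $i\geq2$, since $g_F(y_1)\neq z$.
The map $\sigma$ kills the terms of $\partial'(\vec y)$ with $t<i-1$.
The term with $t=i-1$ is nonzero because $p\in[y_{i-2},y_i]$, and $\sigma$ sends it back to $\vec y$.
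This proves the claim.
The filtration is finite, so the kernel is acyclic.
\end{proof}

\subsection{Proof of the decomposition theorem}
Suppose first that $X$ is an Edelman--Walker space.
We argue by induction on $\ell$, for all such spaces at once.
The case $\ell=0$ is clear.
Let $\ell>0$ and fix the initial point $a$.
Consider the chain map
\[
\theta\colon\MC_{\ast,\ell}(X)_{a\to\bullet}\longrightarrow
\bigoplus_{(a,z)\text{ essential}}I(a,z)\otimes\MC_{\ast,\ell-d(a,z)}(\hull{a,z})_{z\to\bullet}.
\]
Its $z$-component cuts a chain after a geodesic initial segment ending at $z$ and applies $\pi_{\hull{a,z}}$ to the remainder; it is zero if there is no such segment.
The map $\Theta$ is the composite of $\theta$ with the maps $1\otimes\Theta$ for the spaces $\hull{a,z}$.
The latter are quasi-isomorphisms by induction, as all complexes are free and bounded.
It remains to treat $\theta$.

For a chain $\vec x$ starting at $a$, let $j\geq1$ be the largest index such that $(x_0,\ldots,x_j)$ is geodesic, and call $x_j$ the \emph{turning point}.
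Suppose that $\partial_i\vec x\neq0$.
If $i\neq j$, the turning point of $\partial_i\vec x$ is still $x_j$.
If $i=j$, then $j\geq2$ and the turning point becomes $x_{j-1}$.
We may therefore filter the source of $\theta$ by the distance from $a$ to the turning point.
Filter the target by $d(a,z)$.
Both filtrations are finite, and $\theta$ preserves them.

The associated graded complex of the source is $\bigoplus_{z\neq a}I(a,z)\otimes K_z$.
Here $K_z$ is spanned by the chains $(z,y_1,\ldots,y_k)$ of length $\ell-d(a,z)$ such that $k=0$ or $z\notin[a,y_1]$.
If $(a,z)$ is not essential, this summand is acyclic by \eqref{eq:interval}, and there is no corresponding summand in the target.
If $(a,z)$ is essential, put $F=\hull{a,z}$.
Then $K_z=K_{\ell-d(a,z)}(F,z)$ by \eqref{eq:cone}, and $\theta$ induces $1\otimes\pi_F$.
This is a quasi-isomorphism by Lemma~\ref{lem:localization}.
Hence $\theta$ is a quasi-isomorphism.

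Conversely, suppose that $(x,y)$ is essential and that $y\in[x,w]$ for some $w\in\hull{x,y}\setminus\{y\}$.
Choose such a $w$ with $d(y,w)$ minimal.
Then $(y,w)_X$ is empty, so $\vec a=(x,y,w)$ is nested, and $I(\vec a)\cong I(x,y)[1]$ has nonzero homology.
Consider the part of $\Theta$ with endpoints $x,w$ and length $\ell(\vec a)=d(x,w)$.
Its source is $I(x,w)$.
Either this source is acyclic, or $(x,w)$ is a nested chain and the corresponding component of $\Theta$ is the identity.
In both cases, the image of $\Theta$ in homology meets the summand $H_\ast(I(\vec a))$ only in zero.
Thus $\Theta$ is not a quasi-isomorphism.
\qed

\section{Steinberg modules and face flags}

In this section and the next, $X$ is an Edelman--Walker space.

\subsection{Posets of gated subsets}
For parallel gated subsets $A,B$ of a gated set $F$, define
\[
\Phi_F(A,B)=\{C\text{ gated}\mid A\subseteq C\subsetneq F,\ g_C(B)\neq A\},
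\qquad
h_F(A,B)=\wH_\ast(\Phi_F(A,B)),
\]
where the order is inclusion.
The set $A$ itself does not belong to $\Phi_F(A,B)$.
If $C\in\Phi_F(A,B)$ and $C\subseteq C'\subsetneq F$ with $C'$ gated, then $C'\in\Phi_F(A,B)$, because $g_C=g_C\circ g_{C'}$.
We identify points with singletons.

\begin{lemma}\label{lem:hull}
If $A\neq B$ and $A\cup B$ lies in a gated set $H\subsetneq F$, then $h_F(A,B)=0$.
\end{lemma}

\begin{proof}
We have $H\in\Phi_F(A,B)$, and $g_{C\cap H}(B)=g_C(B)$ by Lemma~\ref{lem:DS}.
Thus the inclusions $C\supseteq C\cap H\subseteq H$ contract $\Phi_F(A,B)$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $x\neq w$ be points of a gated set $F$.
If $\hull{x,w}=F$, there is a natural isomorphism $h_F(x,w)\cong\wH_\ast((x,w)_X)$.
Hence $h_F(x,w)\neq0$ if and only if $x$ and $w$ are opposite in $F$.
\end{lemma}

\begin{proof}
Let $E$ be the set of $u\in(x,w)_X$ such that $(x,u)$ is essential.
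We show by induction on $d(x,v)$ that $E_{\leq v}=\{u\in E\mid u\leq v\}$ is acyclic for all $v\in(x,w)_X$.
If $v\in E$, it has a maximum.
Otherwise, Lemma~\ref{lem:quillen} and the induction hypothesis show that $E_{\leq v}$ has the homology of $(x,v)_X$, which is acyclic.
It follows that $E\subseteq(x,w)_X$ is a homology isomorphism.

Since $\hull{x,w}=F$, the rule $\gamma(C)=g_C(w)$ defines an order-preserving map $\Phi_F(x,w)\to(x,w)_X$.
For $u\in E$, put $\eta(u)=\hull{x,u}$.
By \eqref{eq:cone}, the gate of $w$ in $\eta(u)$ is $u$.
Hence $\eta(u)\in\Phi_F(x,w)$, and $\gamma\eta$ is the inclusion of $E$.
For $C\in\Phi_F(x,w)$, convexity and \eqref{eq:gate} show that $\eta(u)\subseteq C$ if and only if $u\leq\gamma(C)$.
Thus $\eta$ is an embedding of posets with acyclic fibers $E_{\leq\gamma(C)}$.
By Lemma~\ref{lem:quillen}, $\eta$ is a homology isomorphism, and so is $\gamma$.
The last assertion follows together with Lemma~\ref{lem:hull}.
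\end{proof}

Let $\partial F$ be the poset of proper gated subsets of $F$.
The next theorem extends the Solomon--Tits theorem \cite{Sol69}.

\begin{theorem}\label{thm:ST}
Let $F$ be a gated set with more than one point.
For every $b\in F$, there is a natural isomorphism
\[
\wH_{k-1}(\partial F)\cong\bigoplus_{x\text{ opposite to }b\text{ in }F}H_k(I(x,b)).
\]
In particular, if $F$ is a face, then every point of $F$ has an opposite in $F$.
\end{theorem}

\begin{proof}
Label a simplex $C_0\subsetneq\cdots\subsetneq C_k$ of $\partial F$ by $x=g_{C_0}(b)$, and label the empty simplex by $b$.
The faces of a simplex labelled $x$ have labels in $[b,x]$.
Filter the augmented chain complex by $d(b,x)$.
The associated graded complex splits according to labels.

The proper gated subsets containing $x$ form a poset $P_x$ with minimum $\{x\}$.
The part with label $b$ is the augmented chain complex of $P_b$, which is acyclic.
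For $x\neq b$, the part with label $x$ is the chain complex of the pair $(P_x,\Phi_F(x,b))$, whose homology is $h_F(x,b)[1]$.
By Lemma~\ref{lem:compare}, this vanishes unless $x$ is opposite to $b$ in $F$.

The opposites of $b$ are extremal from $b$ in $F$.
Hence the simplices with the other labels span a subcomplex, which is acyclic, and the quotient is the direct sum of the parts labelled by opposites.
Now apply Lemma~\ref{lem:compare} and \eqref{eq:interval}.
The last assertion holds because $\wH_\ast(\partial F)$ does not depend on $b$.
\end{proof}

\subsection{Face flags}
A face $F$ with more than one point is \emph{pure of bidegree $(r,N)$} if, whenever $x$ and $y$ are opposite in $F$, we have $d(x,y)=N$ and $\wH_\ast((x,y)_X)$ is free and concentrated in degree $r-2$.
By Theorem~\ref{thm:ST}, the reduced homology of $\partial F$ is then free and concentrated in degree $r-1$.
We call
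\[
\St(F)=\wH_{r-1}(\partial F)
\]
the \emph{Steinberg module} of $F$.

\begin{theorem}[Purity]\label{thm:purity}
Let $F$ be a finite face of an Edelman--Walker graph, with more than one vertex.
Then every gated subset of $F$ is a face, all maximal chains of gated subsets of $F$ have the same length $\rank F$, and $F$ is pure of bidegree $(\rank F,\diam F)$.
\end{theorem}

The proof occupies Section~5.
Suppose now that all faces of $X$ with more than one point are pure.
A \emph{face flag} relative to $b$ is a sequence $\mathscr F=(F_1\supseteq\cdots\supseteq F_m)$ of such faces containing $b$, with $m\geq0$.
Let $\Flag_{k,\ell}(X)_b$ be the set of face flags whose bidegrees add up to $(k,\ell)$.

\begin{theorem}\label{thm:flags}
Let $X$ be an Edelman--Walker space whose faces with more than one point are pure; for example, let $X$ be any finite Edelman--Walker graph.
Then
\[
\MH_{k,\ell}(X)_{\bullet\to b}\cong
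\bigoplus_{\mathscr F\in\Flag_{k,\ell}(X)_b}\St(F_1)\otimes\cdots\otimes\St(F_m),
\]
naturally with respect to isometries.
In particular, $\MH_{k,\ell}(X)$ is free abelian.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:decomposition} and the K\"unneth theorem, $\MH_{\ast,\ell}(X)_{\bullet\to b}$ is the direct sum of the groups $\bigotimes_iH_\ast(I(a_{i-1},a_i))$ over the nested chains of length $\ell$ with $a_m=b$.
Group these chains by the face flag $F_i=\hull{a_{i-1},a_i}$.
For a fixed flag, the only condition is that $a_{i-1}$ be opposite to $a_i$ in $F_i$ for each $i$.
By Theorem~\ref{thm:ST}, summing over $a_0$ replaces the first factor by $\St(F_1)$, which does not depend on $a_1$.
We can then sum over $a_1,\ldots,a_{m-1}$ in turn.
\end{proof}

Deleting an entry by $\partial_i$ does not change the smallest gated set containing a chain.
The chains for which this set is $X$ therefore span a direct summand of $\MC_{\ast,\ell}(X)$.
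We denote its homology by $\MH^\circ_{k,\ell}(X)$, in analogy with the interior magnitude homology of \cite{KL26}.

\begin{corollary}[Homological reciprocity]\label{cor:reciprocity}
In Theorem~\ref{thm:flags}, suppose that $X$ is itself a face, of bidegree $(r,N)$.
Then
\[
\MH^\circ_{k,\ell}(X)\cong\St(X)\otimes\MH_{k-r,\ell-N}(X).
\]
\end{corollary}

\begin{proof}
If $\vec x$ refines a nested chain with $m\geq1$, the smallest gated set containing $\vec x$ is $F_1$.
Hence the left-hand side is the sum over the flags with $F_1=X$.
Removing $F_1$ from such a flag leaves an arbitrary face flag.
\end{proof}

\section{Proof of the purity theorem}

We compute $h_F(x,z)$ by enlarging $x$ and $z$ to a pair of parallel gated sets, one step at a time.
This gives the rank.
The statement about distances is then proved by sliding a pair of opposite faces of corank two.

\subsection{Enlarging a parallel pair}

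\begin{lemma}\label{lem:step}
Let $A,B,\tB$ be gated subsets of a gated set $F$, with $A\parallel B$ and $B\subseteq\tB\neq F$.
Put $B'=g_{\tB}(A)$.
Suppose that $B'\neq B$, that $\tB$ covers $B'$, and that $h_F(A,B')=0$.
Then
\begin{equation}\label{eq:step}
h_F(A,B)\cong\bigoplus_{\tA}h_F(\tA,\tB)[1],
\end{equation}
where $\tA$ runs over the gated subsets of $F$ that contain $A$ and are parallel to $\tB$.
Every such $\tA$ is different from $\tB$ and from $F$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:parallel}, $B'$ is parallel to $A$ and $B$.
Since $\Phi_F(A,B')$ is nonempty, $B'\neq A$.
Thus $A\not\subseteq\tB$ and $\tA\neq\tB$.
Also $\tA\neq F$, because $g_F(\tB)=\tB\neq F$.

Let $C$ be gated with $A\subseteq C\subsetneq F$.
The gated set $D=g_{\tB}(C)$ contains $B'$, so it is $B'$ or $\tB$.
By Lemma~\ref{lem:DS}, we have $g_C=g_C\circ g_D$ on $\tB$.
If $D=B'$, it follows that $g_C(B)=g_C(B')$.
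If $D=\tB$, then $g_C$ is an isometry from $\tB$ onto a set parallel to $\tB$, with inverse $g_{\tB}$.
In that case $g_C(B)\neq A$, because $g_{\tB}(A)\neq B$; moreover, $g_C(B')=A$ if and only if $A\subseteq g_C(\tB)$.
Consequently $\Phi_F(A,B')\subseteq\Phi_F(A,B)$, and the difference consists of those $C$ for which $g_C(\tB)$ is one of the sets $\tA$.

Fix $\tA$, and let $P$ be the poset of gated sets $C$ with $\tA\subseteq C\subsetneq F$.
For $C\in P$ we have $D=\tB$, so $P\subseteq\Phi_F(A,B)$.
The set $g_C(\tB)$ is parallel to $\tA$, so it contains $A$ if and only if it equals $\tA$.
Therefore
\[
P\cap\Phi_F(A,B')=\Phi_F(\tA,\tB).
\]
A simplex of $\Phi_F(A,B)$ lies outside $\Phi_F(A,B')$ exactly when its least element does.
Hence the chain complex of the pair $(\Phi_F(A,B),\Phi_F(A,B'))$ is the direct sum, over $\tA$, of the chain complexes of the pairs $(P,\Phi_F(\tA,\tB))$.
Each $P$ has a minimum and $\Phi_F(A,B')$ is acyclic, so \eqref{eq:step} follows.
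\end{proof}

\subsection{The rank}
Call a finite gated set $B$ \emph{regular} if every gated $C\subseteq B$ has the following two properties.
\begin{enumerate}
\item All maximal chains of gated subsets of $C$ have the same length, denoted by $\rank C$.
\item Every proper gated subset of $C$ is parallel to a different gated subset of $C$.
\end{enumerate}
Singletons are regular of rank zero.
Regularity and rank depend only on the isometry type.

\begin{lemma}\label{lem:summand}
Let $A,B$ be distinct parallel gated subsets of a gated set $F$, and let $B$ be regular.
\begin{enumerate}
\item For every $b\in B$, there is $x\in A$ such that a shift of $h_F(A,B)$ is a direct summand of $h_F(x,b)$.
\item If $h_F(A,B)\neq0$, then $F$ is a face, and $g_C(A)\neq B$ for every gated set $C$ with $B\subsetneq C\subseteq F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first deduce (2) from (1).
If $h_F(A,B)\neq0$, then every $b\in B$ has an opposite in $F$ that lies in $A$, by Lemma~\ref{lem:compare}.
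Thus $F$ is a face.
Suppose that $g_C(A)=B$.
Choose $c\in C\setminus B$, put $b=g_B(c)$, and let $x\in A$ be opposite to $b$.
Since $g_C(x)\in B$, we have $b\in[g_C(x),c]$, and hence $b\in[x,c]$.
This contradicts the extremality of $b$.

We prove (1) by induction on $\rank B$; it is trivial in rank zero.
Choose a gated set $B_1\ni b$ covered by $B$, and a gated set $B_0\subseteq B$ that is parallel to $B_1$ and different from it.
The two sets have the same rank, so $B$ covers $B_0$.
Put $A_0=g_A(B_0)$.
Then $A_0$ is parallel to $B_0$ and $B_1$ by Lemma~\ref{lem:parallel}, it is disjoint from both, and $g_B(A_0)=B_0$.
Statement (2) for $B_0$, with $C=B$, gives $h_F(A_0,B_0)=0$.
Also $B\neq F$, since $A$ is disjoint from $B$.
Lemma~\ref{lem:step}, applied to $A_0,B_1,B$, shows that $h_F(A,B)[1]$ is a summand of $h_F(A_0,B_1)$.
Apply the induction hypothesis to $A_0$ and $B_1$.
\end{proof}

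\begin{lemma}\label{lem:climb}
Let $F$ be a finite face, and suppose that all faces properly contained in $F$ are regular.
Let $A,B$ be distinct parallel regular subsets of $F$ with $h_F(A,B)\neq0$, and let $\tB\subseteq F$ cover $B$.
\begin{enumerate}
\item If $\tB\neq F$, then $\tB$ is a face and \eqref{eq:step} holds.
\item If $\tB=F$, then $h_F(A,B)$ is $\ZZ$ in degree $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $B'=g_{\tB}(A)$.
It is parallel to $B$, and $B'\neq B$ by Lemma~\ref{lem:summand}(2).
As $\tB$ covers $B$, the poset $\Phi_{\tB}(B,B')$ is empty, so $h_{\tB}(B,B')\neq0$.
By Lemma~\ref{lem:summand}(2), $\tB$ is a face.
It is therefore regular, and it covers $B'$ because $\rank B'=\rank B$.
We have $B'\neq A$ by Lemma~\ref{lem:hull}.
Since $g_{\tB}(A)=B'$, Lemma~\ref{lem:summand}(2) gives $h_F(A,B')=0$.
Thus Lemma~\ref{lem:step} applies.

(2) The poset $\Phi_F(B,A)$ is empty, so $h_F(B,A)\neq0$.
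Suppose that $A$ is covered by a gated set properly contained in $F$.
Applying (1) with $A$ and $B$ exchanged produces a gated set strictly between $B$ and $F$, which is impossible.
Hence $F$ covers $A$, and $\Phi_F(A,B)$ is empty.
\end{proof}

\begin{proposition}\label{prop:rank}
Let $F$ be a finite face.
\begin{enumerate}
\item $F$ is regular, and all its gated subsets are faces.
\item If $A,B$ are distinct parallel gated subsets of $F$, then $h_F(A,B)$ is free and concentrated in degree $\rank F-\rank B-2$.
\item If $B\subsetneq F$ is gated and $x$ is opposite in $F$ to a point of $B$, then $x$ lies in a gated set $A\subseteq F$ with $A\parallel B$, $A\neq B$ and $h_F(A,B)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\#F$, and may assume that $\#F>1$.
Let
\[
\{z\}=B_0\subsetneq B_1\subsetneq\cdots\subsetneq B_r=F
\]
be any maximal chain of gated subsets of $F$.
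By Theorem~\ref{thm:ST}, $z$ has an opposite in $F$; let $x$ be any such point.
Apply Lemma~\ref{lem:climb}(1) repeatedly, discarding the zero summands at each step.
For each $i<r$, we find that $B_i$ is a face and that $h_F(x,z)$ is a direct sum of $i$-fold shifts of nonzero groups $h_F(A,B_i)$, where $x\in A$, $A\parallel B_i$ and $A\neq B_i$.
This sum is not empty.
For $i=r-1$, Lemma~\ref{lem:climb}(2) shows that $h_F(x,z)$ is free and concentrated in degree $r-2$.

By Theorem~\ref{thm:ST}, $\wH_\ast(\partial F)$ is then nonzero exactly in degree $r-1$.
Thus $r$ does not depend on the chain.
For any gated $B\subseteq F$ and any $z\in B$, some maximal chain starts at $\{z\}$ and passes through $B$.
This proves (1) and (3).
The same iteration, started at $(A,B)$, proves (2).
\end{proof}

Together with Lemma~\ref{lem:compare}, this proves all of Theorem~\ref{thm:purity} except the statement about distances.

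\subsection{The diameter}
From now on, $X$ is a graph.

\begin{lemma}\label{lem:extremal}
Let $F$ be a face with more than one vertex, and let $x,y\in F$.
If $y$ is extremal from $x$ in $F$, then $x$ and $y$ are opposite in $F$.
\end{lemma}

\begin{proof}
Extremality implies that $x\neq y$ and that $\Phi_F(y,x)$ consists of all gated sets strictly between $\{y\}$ and $F$.
The same applies to an opposite $x'$ of $y$, which exists by Theorem~\ref{thm:ST}.
Hence $h_F(y,x)=h_F(y,x')\neq0$.
\end{proof}

\begin{proposition}\label{prop:diameter}
Opposite vertices of a finite face $F$ are at distance $\diam F$.
\end{proposition}

\begin{proof}
Every geodesic in $F$ can be prolonged until its end is extremal.
By Lemma~\ref{lem:extremal}, it therefore suffices to show that all opposite pairs have the same distance.
We use induction on $r=\rank F$.
If $r=1$, the open interval of an opposite pair has homology in degree $-1$.
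It is thus empty, and the distance is $1$.
Let $r\geq2$.
Call the gated subsets of $F$ of rank $r-1$ \emph{facets}, and those of rank $r-2$ \emph{ridges}.

\emph{Step 1: consequences of the induction hypothesis.}
Let $A\parallel B$ be proper gated subsets of $F$, and let $x\in A$ be opposite to $b\in B$ in $F$.
Then $b$ is extremal from $g_B(x)$ in $B$, so Lemma~\ref{lem:extremal} and induction give
\begin{equation}\label{eq:distance}
d(x,b)=d(A,B)+\diam B.
\end{equation}
Now let $A,B$ be distinct parallel ridges in a facet $L$.
Then $h_L(A,B)\neq0$, so Lemma~\ref{lem:summand}(1) provides vertices of $A$ and $B$ that are opposite in $L$.
The same computation inside $L$ gives
\begin{equation}\label{eq:ridges}
d(A,B)=\diam L-\diam B.
\end{equation}

\emph{Step 2: a dichotomy.}
Let $A,B$ be distinct parallel ridges.
The poset $\Phi_F(A,B)$ is a set of facets, and it is nonempty by Proposition~\ref{prop:rank}(2).
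Every ridge $B$ lies in at least two facets.
Indeed, choose a facet $L\supset B$ and a facet $K\neq L$ parallel to it; then $\Phi_F(B,g_K(B))$ is nonempty and does not contain $L$.

If $\Phi_F(A,B)$ has at least two elements, then $h_F(A,B)\neq0$.
By Lemma~\ref{lem:summand}(2), $\Phi_F(B,A)$ then contains all facets through $B$, and so it too has at least two elements.
There are thus two cases.
Either $\Phi_F(A,B)$ and $\Phi_F(B,A)$ are singletons, or they consist of all facets through $A$ and through $B$, respectively.
In the second case we call $A$ and $B$ \emph{opposite ridges}.

\emph{Step 3: galleries.}
A \emph{gallery} is a sequence $A_0,L_1,A_1,\ldots,L_j,A_j$ in which $A_{i-1}$ and $A_i$ are distinct parallel ridges in the facet $L_i$, and $L_i\neq L_{i+1}$.
It is \emph{geodesic} if $d(A_0,A_j)=\sum_id(A_{i-1},A_i)$.
Any vertex of any $A_i$ can be transported along the gallery by gate maps.
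It follows that the subgalleries of a geodesic gallery are geodesic and that its ends are parallel.
Moreover, $L_1\in\Phi_F(A_0,A_j)$ and $L_j\in\Phi_F(A_j,A_0)$.
Conversely, for distinct parallel ridges $A,B$, any $L\in\Phi_F(A,B)$ is the first facet of a geodesic gallery from $A$ to $B$: take $A_1=g_L(B)$ and continue.

Suppose that $A_0,\ldots,A_j$ is geodesic, with $j\geq1$, and that it is extended to a gallery by $L_{j+1},A_{j+1}$.
We claim that the extension is geodesic if and only if $A_0$ and $A_j$ are not opposite.
Put $B'=g_{L_{j+1}}(A_0)$.
If they are not opposite, then $\Phi_F(A_j,A_0)=\{L_j\}$, so $B'=A_j$ and the extension is geodesic.
If they are opposite, then $B'\neq A_j$.
Were the extension geodesic, $B'$ would be parallel to both $A_j$ and $A_{j+1}$.
Then \eqref{eq:ridges} would give $d(B',A_{j+1})\leq d(B',A_j)$, and hence $d(A_0,A_{j+1})\leq d(A_0,A_j)$, a contradiction.
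In particular, no proper subgallery of a geodesic gallery has opposite ends.

\emph{Step 4: sliding.}
Suppose that $A_0,\ldots,A_{j+1}$ is a gallery and that $A_0,\ldots,A_j$ is geodesic with opposite ends.
Then $j\geq2$ by Lemma~\ref{lem:hull}.
By Step 3, the gallery $A_1,\ldots,A_{j+1}$ is geodesic and $g_{L_{j+1}}(A_1)=A_j$, whereas $g_{L_{j+1}}(A_0)$ is disjoint from $A_j$.
Thus $g_{L_{j+1}}(L_1)$ properly contains $A_j$, and so equals $L_{j+1}$.
The set $g_{L_1}(L_{j+1})$ is isometric to it and therefore has rank $r-1$.
Hence $L_1\parallel L_{j+1}$.

It follows that $g_{L_1}(A_{j+1})\neq g_{L_1}(A_j)=A_1$.
So $\Phi_F(A_1,A_{j+1})$ contains both $L_1$ and $L_2$, and $A_1$ is opposite to $A_{j+1}$.
By \eqref{eq:ridges}, we have $d(A_0,A_1)=d(A_j,A_{j+1})$.
Therefore $d(A_1,A_{j+1})=d(A_0,A_j)$.

\emph{Step 5: conclusion.}
Let $A$ and $A'$ be ridges opposite to a ridge $B$.
Choose geodesic galleries from $B$ to $A$ and from $B$ to $A'$ with different first facets, having $j$ and $j'$ steps.
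We may assume that $j\leq j'$.
Reverse the first gallery, append the second, and apply Step 4 $j$ times.
We find that the first $j$ steps of the second gallery have opposite ends at distance $d(A,B)$.
By Step 3, $j=j'$.
Thus $d(A,B)=d(A',B)$.

Every vertex $z$ lies in a ridge.
By Proposition~\ref{prop:rank}(3) and \eqref{eq:distance}, all opposites of $z$ are therefore at the same distance $D(z)$ from $z$.
Two adjacent vertices $z,z'$ span a face of rank one, so they lie in a facet $L$.
Choose a facet $K\neq L$ parallel to $L$.
Then $h_F(K,L)\neq0$, so both $z$ and $z'$ have an opposite in $K$ by Lemma~\ref{lem:summand}(1).
By \eqref{eq:distance}, $D(z)=d(K,L)+\diam L=D(z')$.
As $F$ is connected, $D$ is constant.
\end{proof}

This completes the proof of Theorem~\ref{thm:purity}.

\section{Magnitude homology of buildings}

\subsection{Faces of a building}
Let $(W,S)$ be a Coxeter system with $S$ finite.
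Let $\Delta$ be a building of type $(W,S)$, with Weyl distance $\delta\colon\Delta\times\Delta\to W$.
We regard $\Delta$ as a graph in which two distinct chambers are adjacent when they share a panel.
No assumption is made on the thickness.
We use the following facts from \cite[Chapter 5]{AB08}.
\begin{itemize}
\item The graph distance is $d(x,y)=\ell(\delta(x,y))$, and each residue $R_T(x)=\{y\mid\delta(x,y)\in W_T\}$ is a gated subset and a building of type $(W_T,T)$.
\item The map $y\mapsto\delta(x,y)$ identifies $[x,z]$ with the interval from $e$ to $\delta(x,z)$ in the right weak order.
\item If $\delta(x,y)=w$ and $\delta(y,y')=s\in S$, then $\delta(x,y')\in\{w,ws\}$, and $\delta(x,y')=ws$ if $\ell(ws)>\ell(w)$.
Also $\delta(y,x)=w^{-1}$.
\end{itemize}
A subset $T\subseteq S$ is \emph{spherical} if $W_T$ is finite.
In that case $w_0^T$ is the join of $T$ in the weak order.
By a theorem of Bj\"orner \cite[Theorem 3.2.7]{BB05}, the open interval between $e$ and $w\neq e$ is homotopy equivalent to $S^{\#T-2}$ if $w=w_0^T$ for a spherical $T$, and is contractible otherwise.

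\begin{lemma}\label{lem:building}
The graph $\Delta$ is an Edelman--Walker graph.
Its faces are the residues of spherical type, and every gated subset of such a residue is a residue.
A residue of spherical type $T\neq\varnothing$ is pure of bidegree $(\#T,\ell(w_0^T))$.
\end{lemma}

\begin{proof}
A pair $(x,z)$ is essential if and only if $\delta(x,z)=w_0^T$ for some spherical $T\neq\varnothing$.
Then $x$ and $z$ realize the diameter of the gated set $R=R_T(x)$, so $z$ is extremal from $x$ in $R$.
This is the Edelman--Walker condition.

We show that $H=\hull{x,z}$ equals $R$.
A gated set containing two chambers of a panel contains the whole panel, since a third chamber outside it would have no gate.
As $[x,z]\subseteq H$, the set $H$ contains the $s$-panels of $x$ and of $z$ for all $s\in T$.
Let $x'$ be $s$-adjacent to $x$, with $s\in T$, and put $s'=w_0^Tsw_0^T\in T$.
Either $\delta(x',z)=w_0^T$, or $\delta(x',z)=w_0^Ts'$; in the latter case $\delta(x',z')=w_0^T$ for any $z'\neq z$ in the $s'$-panel of $z$.
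Thus $x'$ is again one end of a pair in $H$ at Weyl distance $w_0^T$.
Since $R$ is connected, $H=R$.
Every residue of type $T$ contains such a pair, so the assertions on faces and purity follow.

Finally, let $C\subseteq R$ be gated.
For $x\in C$, let $T(x)$ be the set of $s\in T$ such that the $s$-panel of $x$ lies in $C$.
Choose $z$ with $\delta(x,z)=w_0^T$.
For $s\in T(x)$, the $s$-panel of $x$ contains a chamber of $[x,z]$ other than $x$.
By \eqref{eq:gate}, this chamber lies in $[x,g_C(z)]$.
Hence $\delta(x,g_C(z))\geq w_0^{T(x)}$ in the weak order, so $C$ contains a chamber at Weyl distance $w_0^{T(x)}$ from $x$.
By the previous paragraph, $R_{T(x)}(x)\subseteq C$.
Thus $T(x')\supseteq T(x)$ for every neighbor $x'$ of $x$ in $C$.
As $C$ is connected, $T(x)$ is constant and $C$ is a residue.
\end{proof}

For a spherical residue $R$, the order complex of $\partial R$ is therefore the barycentric subdivision of the simplicial building of $R$.
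So $\St(R)$ is the classical Steinberg module.
By Theorem~\ref{thm:ST}, its rank is the number of chambers of $R$ opposite to a given one.

\subsection{The formula}
Let $\Flag_{k,\ell}(W,S)$ be the set of sequences $T_1\supseteq\cdots\supseteq T_m$ of nonempty spherical subsets with $m\geq0$, $\sum_i\#T_i=k$ and $\sum_i\ell(w_0^{T_i})=\ell$.
Combining Lemma~\ref{lem:building} with Theorem~\ref{thm:flags} and Corollary~\ref{cor:reciprocity} gives the following.

\begin{theorem}\label{thm:building}
For every building $\Delta$ of type $(W,S)$ and every chamber $b$, there is an isomorphism
\[
\MH_{k,\ell}(\Delta)_{\bullet\to b}\cong
\bigoplus_{(T_1,\ldots,T_m)\in\Flag_{k,\ell}(W,S)}
\St(R_{T_1}(b))\otimes\cdots\otimes\St(R_{T_m}(b)),
\]
natural with respect to automorphisms of $\Delta$.
If $W$ is finite and nontrivial, with longest element $w_0$, then
\[
\MH^\circ_{k,\ell}(\Delta)\cong\St(\Delta)\otimes\MH_{k-\#S,\ell-\ell(w_0)}(\Delta).
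\]
\end{theorem}

\begin{corollary}\label{cor:BN}
Let $G$ be a group with a $BN$-pair of type $(W,S)$, and let $\Delta=G/B$.
Let $\St_T$ be the Steinberg module of the residue of the standard parabolic subgroup $P_T$.
Then, as $G$-modules,
\[
\MH_{k,\ell}(\Delta)\cong
\bigoplus_{(T_1,\ldots,T_m)\in\Flag_{k,\ell}(W,S)}
\Ind_B^G(\St_{T_1}\otimes\cdots\otimes\St_{T_m}).
\]
\end{corollary}

\begin{proof}
The group $G$ permutes the summands $\MH_{k,\ell}(\Delta)_{\bullet\to b}$ transitively, with stabilizer $B$.
\end{proof}

Suppose that every $s$-panel has $t_s+1<\infty$ chambers.
For a reduced word $w=s_1\cdots s_n$, the number of chambers at Weyl distance $w$ from $b$ is $t_w=t_{s_1}\cdots t_{s_n}$.
Put $y_T=t_{w_0^T}\,u^{\#T}q^{\ell(w_0^T)}$.

\begin{corollary}\label{cor:series}
Under this assumption,
\[
\sum_{k,\ell}\rank\MH_{k,\ell}(\Delta)_{\bullet\to b}\,u^kq^\ell
=\sum_{\substack{T_1\supsetneq\cdots\supsetneq T_m\neq\varnothing\\ \text{spherical},\ m\geq0}}\
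\prod_{i=1}^m\frac{y_{T_i}}{1-y_{T_i}}.
\]
If all $t_s$ are equal to $t$, then $\rank\MH_{k,\ell}(\Delta)_{\bullet\to b}=t^\ell\,\#\Flag_{k,\ell}(W,S)$.
\end{corollary}

The series is a specialization of the multigraded Hilbert series of the Stanley--Reisner ring of the poset of nonempty spherical subsets.
At $u=-1$ it becomes the magnitude weighting $(\sum_wt_wq^{\ell(w)})^{-1}$; see \cite[Lemma 2.2]{Koi26a}.
The case $t=1$ gives the magnitude homology of the Cayley graph of any finitely generated Coxeter group.

\section{Examples}

\subsection{Tope graphs}
In the tope graph of a simple oriented matroid, an open interval is contractible unless the closed interval is the set of topes above a covector $Y$ \cite{EW85}, \cite[Theorem 4.4.2]{BLSWZ99}.
In the latter case, it is homotopy equivalent to a sphere of dimension $r-2$, where $r$ is the rank of the zero set of $Y$.
The set of topes above $Y$ is gated, with gate map $C\mapsto Y\circ C$.
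Hence tope graphs and their convex subgraphs are Edelman--Walker graphs.
Each vertex of a face has exactly one opposite, so all Steinberg modules have rank one.
Theorem~\ref{thm:flags} thus recovers the face flag formula of \cite{Koi26a} for finite arrangements, and that of \cite{Koi26b} for oriented matroids.

\subsection{Complete flags over a finite field}
Let $\Delta$ be the graph of complete flags in $\mathbb F_t^n$, where two flags are adjacent if they differ in exactly one subspace.
By Corollary~\ref{cor:series} and the count of flags in type $A$ from \cite[Section 7.3]{Koi26a}, $\MH_{k,\ell}(\Delta)$ is free of rank
\[
t^\ell\prod_{i=1}^n\frac{t^i-1}{t-1}\cdot
\#\biggl\{e\in\NN^{n-1}\biggm|\sum_ie_i=k,\ \sum_{1\leq a<b\leq n}\min(e_a,\ldots,e_{b-1})=\ell\biggr\}.
\]
For $n=3$ and $G=\mathrm{GL}_3(\mathbb F_t)$, Corollary~\ref{cor:BN} gives $\MH_{2j,3j}(\Delta)\cong\ZZ[G/B]\otimes\St(\Delta)^{\otimes j}$.

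\subsection{Incidence graphs of generalized polygons}
Let $G$ be a finite bipartite graph of diameter $n\geq2$ and girth $2n$, with all degrees at least two.
Suppose that it has $v$ vertices and $e$ edges.
When some degree exceeds two, $G$ is in general neither a tope graph nor the chamber graph of a building.

Vertices at distance less than $n$ are joined by a unique geodesic.
The open interval between vertices at distance $n$ is a disjoint union of at least two chains.
Hence the essential pairs are those at distance $1$ or $n$.
Edges of a bipartite graph are gated, so $G$ is an Edelman--Walker graph.

If $d(x,z)=n$, then $[x,z]$ contains all neighbors of $x$ and of $z$, and every neighbor of $x$ is at distance $n$ from some neighbor of $z$.
By connectedness, $\hull{x,z}=G$.
The faces are therefore the vertices, the edges and $G$, which has bidegree $(2,n)$.
By Theorem~\ref{thm:purity}, $\partial G$ consists of the vertices and edges, so $\St(G)$ is the cycle space of $G$.
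Theorem~\ref{thm:flags} gives
\[
\sum_{k,\ell}\rank\MH_{k,\ell}(G)\,u^kq^\ell
=\Bigl(v+\frac{2e\,uq}{1-uq}\Bigr)\frac{1}{1-(e-v+1)u^2q^n}.
\]
For the $2n$-cycle, this is Gu's result \cite{G18}.
For the Heawood graph, the rank is $14\cdot8^j$ in bidegree $(2j,3j)$, it is $42\cdot8^j$ in bidegree $(2j+i,3j+i)$ with $i\geq1$, and it is zero elsewhere.

\begin{thebibliography}{BLSWZ99}

\bibitem[AB08]{AB08}
P.~Abramenko and K.~S.~Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[AW24]{AW24}
Y.~Asao and S.~Wakatsuki, \emph{Minimal projective resolution and magnitude homology of geodetic metric spaces}, preprint, 2024.

\bibitem[Ben24]{Ben24}
D.~J.~Benson, \emph{The cohomology of the nilCoxeter algebra}, arXiv:2407.21175.

\bibitem[BB05]{BB05}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

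\bibitem[BLSWZ99]{BLSWZ99}
A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White and G.~M.~Ziegler, \emph{Oriented Matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem[BK21]{BK21}
R.~Bottinelli and T.~Kaiser, \emph{Magnitude homology, diagonality, and median spaces}, Homology Homotopy Appl. 23 (2021).

\bibitem[DS00]{DS00}
C.~De Concini and M.~Salvetti, \emph{Cohomology of Coxeter groups and Artin groups}, Math. Res. Lett. 7 (2000).

\bibitem[DS87]{DS87}
A.~W.~M.~Dress and R.~Scharlau, \emph{Gated sets in metric spaces}, Aequationes Math. 34 (1987).

\bibitem[EW85]{EW85}
P.~H.~Edelman and J.~W.~Walker, \emph{The homotopy type of hyperplane posets}, Proc. Amer. Math. Soc. 94 (1985).

\bibitem[Gu18]{G18}
Y.~Gu, \emph{Graph magnitude homology via algebraic Morse theory}, arXiv:1809.07240.

\bibitem[HW17]{HW17}
R.~Hepworth and S.~Willerton, \emph{Categorifying the magnitude of a graph}, Homology Homotopy Appl. 19 (2017).

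\bibitem[KY21]{KY21}
R.~Kaneta and M.~Yoshinaga, \emph{Magnitude homology of metric spaces and order complexes}, Bull. Lond. Math. Soc. 53 (2021).

\bibitem[KM20]{KM20}
K.~Knauer and T.~Marc, \emph{On tope graphs of complexes of oriented matroids}, Discrete Comput. Geom. 63 (2020).

\bibitem[Koi26a]{Koi26a}
J.~Koizumi, \emph{Magnitude homology of tope graphs}, arXiv:2607.11863.

\bibitem[Koi26b]{Koi26b}
J.~Koizumi, \emph{Magnitude and motivic zeta functions of matroids}, arXiv:2609.07977.

\bibitem[KL26]{KL26}
J.~Koizumi and Y.~Liu, \emph{Magnitude homology of real hyperplane arrangements}, arXiv:2604.03718.

\bibitem[Lei19]{Lei19}
T.~Leinster, \emph{The magnitude of a graph}, Math. Proc. Cambridge Philos. Soc. 166 (2019).

\bibitem[Liu26]{Liu26}
Y.~Liu, \emph{Mod 2 magnitude cohomology ring of real hyperplane arrangements}, arXiv:2608.24869.

\bibitem[MNST26]{MNST26}
R.~Misawa, Y.~Nishimura, T.~Saito and Y.~Tanaka, \emph{Combinatorial criteria for diagonality in magnitude homology}, arXiv:2611.36993.

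\bibitem[SS21]{SS21}
R.~Sazdanovic and V.~Summers, \emph{Torsion in the magnitude homology of graphs}, J. Homotopy Relat. Struct. 16 (2021).

\bibitem[Sol69]{Sol69}
L.~Solomon, \emph{The Steinberg character of a finite group with $BN$-pair}, in: Theory of Finite Groups, Benjamin, 1969.

\end{thebibliography}
\end{document}
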